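\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
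\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Cl}{Cl}

\title{Exceptional collections in the special McKay correspondence\\
from global dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ishii and Ueda that,
for a finite small subgroup of $\GL_2(\bC)$,
the derived category of the minimal resolution
is complemented in the equivariant derived category of the plane
by an exceptional collection.
The projection of the crossed-product algebra to the complement
is a finite-dimensional module,
and the collection is obtained from this module
by repeatedly dividing out a direct summand of least dimension.
The argument is the same for all groups.
It applies in particular to the functor defined by the $G$-Hilbert scheme,
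which confirms an expectation of Ishii and Ueda.
\end{abstract}

\section{Introduction}

Fix a finite subgroup $G \subset \GL_2(\bC)$ which is small,
that is, which acts freely on $\bA^2 = \Spec R$ away from the origin.
Write $Y$ for the minimal resolution of $X = \bA^2/G$.
Ishii \cite{Ishii1} identified $Y$ with the $G$-Hilbert scheme of $\bA^2$,
and proved that the universal subscheme $\cZ \subset Y \times \bA^2$,
with its projections $p \colon \cZ \to Y$ and $q \colon \cZ \to \bA^2$,
defines a fully faithful functor
\[
 \Phi = q_* p^* \colon D^b \coh Y \to D^b \coh [\bA^2/G].
\]
For $G \subset \SL_2(\bC)$ this is the McKay equivalence of \cite{KV, BKR}.
In general, the exceptional curves of $Y$ account only for
the \emph{special} representations of Wunram \cite{Wunram},
and the problem is to describe the orthogonal complement of the image.
We prove the following:

\begin{theorem} \label{th:main}
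Let $n$ be the number of non-special irreducible representations of $G$.
Then there is a semiorthogonal decomposition
\[
 D^b \coh [\bA^2/G] = \langle E_1, \dots, E_n, \Phi(D^b \coh Y) \rangle
\]
in which $(E_1, \dots, E_n)$ is an exceptional collection
of sheaves supported at the origin.
\end{theorem}

The main theorem of Ishii and Ueda \cite[Theorem 1.3]{IU} asserts that
some fully faithful functor $\Phi'$ has an exceptional collection of length $n$
as its complement, so it follows from Theorem \ref{th:main}.
For $\Phi$ itself they treat cyclic groups \cite[Theorem 1.2]{IU},
and state the general case as an expectation.

Our proof also covers the functor that they use.
For a generic stability parameter $\theta$,
the moduli space $\cM_\theta$ of $G$-constellations is a resolution of $X$.
It comes with a morphism $\varphi \colon \cM_\theta \to Y$
and a fully faithful functor
$\Phi_\theta \colon D^b \coh \cM_\theta \to D^b \coh [\bA^2/G]$.
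The functor $\Phi'$ is defined in \cite{IU} as $\Phi_\theta \varphi^*$
for one particular $\theta$.

\begin{theorem} \label{th:theta}
For every generic $\theta$, the functor $\Phi_\theta \varphi^*$
is fully faithful and there is a semiorthogonal decomposition
\[
 D^b \coh [\bA^2/G]
  = \langle E_1, \dots, E_n, \Phi_\theta \varphi^* (D^b \coh Y) \rangle
\]
with an exceptional collection of the same length $n$.
\end{theorem}

The proof in \cite{IU} begins with a computation for cyclic groups
in terms of continued fractions.
It reaches the general case through
an equivariant McKay equivalence for $G \cap \SL_2(\bC)$,
decompositions for root stacks and canonical stacks,
and an iterated Hilbert scheme.
Kawamata \cite{Kawamata1, Kawamata2} obtained decompositions of a similar kind
for arbitrary finite subgroups of $\GL_2(\bC)$ and $\GL_3(\bC)$,
using the toric and toroidal minimal model program.
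Both approaches follow the derived category
along a chain of birational modifications.

We work directly with the right orthogonal $\cC$
of the image of $\Phi$ (or of $\Phi_\theta$),
regarding equivariant sheaves as modules
over the crossed-product algebra $\Lambda = R \rtimes G$.
There are two steps:
\begin{enumerate}
 \item \label{it:projection}
The projection $B$ of $\Lambda$ to $\cC$, which is a priori a complex,
is a finite-dimensional module.
The reason is that the right adjoint of $\Phi$
takes $\Lambda$ to a vector bundle,
and the fibers of $Y \to X$ have dimension at most one.
 \item \label{it:induction}
Since $\Lambda$ has global dimension two,
a non-zero direct summand $E$ of $B$ of least dimension is exceptional,
and the evaluation map $\Hom(E,B) \otimes E \to B$ is injective.
Its cokernel is the projection of $\Lambda$ to $\cC \cap E^\perp$,
so one can continue until nothing is left.
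\end{enumerate}
The length of the collection is then read off from Grothendieck groups.
Apart from standard algebraic geometry,
the inputs are the theorems of Ishii and Wunram mentioned above,
which are also the starting point of \cite{IU}.
No result proved in \cite{IU} enters the proofs.

Step \ref{it:induction} adapts the argument
by which Dlab and Ringel \cite[Theorem 2]{DR} showed that
finite-dimensional algebras of global dimension two are quasi-hereditary.
We give it in full.
Projecting a ring to a perpendicular category
is a technique of Geigle and Lenzing \cite{GL};
see also \cite[Proposition 3.4]{AKL}.
The contribution of this note is Step \ref{it:projection},
and the observation that it brings the problem within reach of these ideas.
A related highest weight structure,
on the null category of a birational morphism of regular surfaces,
is described by Bodzenta and Bondal \cite{BB}.

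Section \ref{sc:mckay} collects the results that we quote.
Sections \ref{sc:projection} and \ref{sc:induction}
contain Steps \ref{it:projection} and \ref{it:induction},
and the two theorems are deduced in Section \ref{sc:proof}.

\section{Special representations and $G$-constellations} \label{sc:mckay}

We first fix the notation.
A \emph{module} is a finitely generated left $\Lambda$-module,
or equivalently a $G$-equivariant coherent sheaf on $\bA^2$,
and its \emph{dimension} is its dimension over $\bC$.
We put $\cD = D^b \coh [\bA^2/G]$
and $\Hom^i(\alpha, \beta) = \Hom(\alpha, \beta[i])$.
Functors between derived categories are derived, and points are closed.
The right orthogonal $\mathcal{T}^\perp$ consists of the objects $C$
with $\Hom^*(T, C) = 0$ for all $T \in \mathcal{T}$.

The equality $\Ext^i_\Lambda(-,-) = \Ext^i_R(-,-)^G$ shows that
\begin{equation} \label{eq:gldim}
 \Ext^3_\Lambda(M, N) = 0 \quad \text{for all modules $M$ and $N$.}
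\end{equation}
It also shows that if $F$ is a finite-dimensional module,
then $\Hom^*(F, C)$ is finite-dimensional for every $C \in \cD$,
and, as $\Lambda$ is free over $R$, that
\begin{equation} \label{eq:depth}
 \Ext^i_\Lambda(F, \Lambda) = 0 \quad \text{for $i \ne 2$.}
\end{equation}

For $\rho \in \Irr(G)$, let $\cF_\rho$ be the pull-back to $Y$
of the $R^G$-module $(\rho^\vee \otimes R)^G$, taken modulo torsion.
One calls $\rho$ \emph{special} if $H^1(Y, \cF_\rho^\vee) = 0$.
The trivial representation is special.

\begin{theorem}[Wunram \cite{Wunram}] \label{th:wunram}
The non-trivial special irreducible representations of $G$
are in bijection with the irreducible exceptional curves of $Y \to X$.
\end{theorem}

A \emph{$G$-constellation} is a module
which is isomorphic to $\bC[G]$ as a representation of $G$.
Let $\theta$ be an additive map from the representation ring to $\bQ$
with $\theta(\bC[G]) = 0$.
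A $G$-constellation is \emph{$\theta$-stable} (resp.\ \emph{$\theta$-semistable})
if $\theta$ is positive (resp.\ non-negative) on its non-zero proper submodules,
and $\theta$ is \emph{generic} if the two notions agree.
The $\theta$-stable $G$-constellations have a fine moduli space $\cM_\theta$.
We denote the universal family on $\cM_\theta \times \bA^2$ by $\cU$,
and the two projections by $\pi_1$ and $\pi_2$.

\begin{theorem}[{Ishii \cite[Theorems 3.1 and 6.2]{Ishii1},
\cite[Theorem 2.5]{Ishii2}; cf.\ \cite{BKR}}] \label{th:ishii}
For generic $\theta$, the morphism $\tau \colon \cM_\theta \to X$
taking a $G$-constellation to its support is a projective resolution,
and the functor
\[
 \Phi_\theta(-) = \pi_{2*}(\cU \otimes \pi_1^*(-))
  \colon D^b \coh \cM_\theta \to \cD
\]
is fully faithful.
The $G$-Hilbert scheme is the minimal resolution of $X$.
\end{theorem}

If $\theta$ is positive on all non-trivial irreducible representations,
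then it is generic, and stability means being generated by an invariant vector.
In this case $\cM_\theta = Y$ is the $G$-Hilbert scheme,
$\cU = \cO_\cZ$, and $\Phi_\theta = \Phi$.

The sheaf $\cR = \pi_{1*} \cU$ is a vector bundle with an action of $\Lambda$.
Its fiber at $w \in \cM_\theta$ is the corresponding $G$-constellation $\cU_w$,
and
\begin{equation} \label{eq:Phi}
 \Phi_\theta(\alpha) = \mathbf{R}\Gamma(\cM_\theta, \cR \otimes \alpha),
 \qquad
 \Phi_\theta(\cO_w) = \cU_w.
\end{equation}
The support of $\cU$ lies in $\cM_\theta \times_X \bA^2$,
which is proper over both factors.
By Grothendieck duality, $\Phi_\theta$ therefore has the right adjoint
\[
 \Psi(-) = \bigl( \pi_{1*} \mathbf{R}\mathcal{H}om(\cU, \pi_2^*(-)) \bigr)^G
  \otimes \omega_{\cM_\theta}[2]
  \colon \cD \to D^b \coh \cM_\theta.
\]
Only the existence of $\Psi$ will be used.
It yields the semiorthogonal decomposition
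\begin{equation} \label{eq:sod}
 \cD = \langle \cC_\theta, \Phi_\theta(D^b \coh \cM_\theta) \rangle,
 \qquad
 \cC_\theta := \Phi_\theta(D^b \coh \cM_\theta)^\perp .
\end{equation}

\section{The projection of the crossed-product algebra} \label{sc:projection}

Fix a generic $\theta$ and decompose the free module $\Lambda$
according to \eqref{eq:sod}:
\begin{equation} \label{eq:triangle}
 \Phi_\theta \Psi(\Lambda) \to \Lambda \xrightarrow{\ u\ } B
  \to \Phi_\theta \Psi(\Lambda)[1],
 \qquad B \in \cC_\theta.
\end{equation}
This section establishes Step \ref{it:projection}:

\begin{proposition} \label{pr:projection}
Every object of $\cC_\theta$ is supported at the origin,
and $B$ is a finite-dimensional module placed in degree zero.
\end{proposition}

\begin{proof}
For a point $s$ of a smooth surface $S$ and $\alpha \in D^b \coh S$,
the Koszul resolution of $\cO_s$ gives
$\Hom^{i+2}(\cO_s, \alpha) \cong H^i(\alpha \otimes^{\mathbf{L}} \cO_s)$.
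The dimension of this space is the rank of the $i$-th term
of a minimal free complex representing the stalk $\alpha_s$.
Thus $\alpha_s = 0$ if $\Hom^*(\cO_s, \alpha) = 0$,
and $\alpha$ is a vector bundle
if $\Hom^i(\cO_s, \alpha) = 0$ for all $s$ and all $i \ne 2$.

Let $x \in \bA^2$ be different from the origin.
Its orbit is free, so the module $\cO_{Gx}$ induced from $\cO_x$
is a simple $G$-constellation.
It is therefore $\theta$-stable,
and lies in the image of $\Phi_\theta$ by \eqref{eq:Phi}.
For $C \in \cC_\theta$ we obtain
$\Hom^*_R(\cO_x, C) = \Hom^*_\Lambda(\cO_{Gx}, C) = 0$,
which proves the first assertion.
In particular, each $H^i(B)$ is finite-dimensional
and is killed by a power of the ideal $\mathfrak{m} \subset R$ of the origin.

By \eqref{eq:depth}, we have
$\Hom^i(\cO_w, \Psi(\Lambda)) = \Ext^i_\Lambda(\cU_w, \Lambda) = 0$
for all $w \in \cM_\theta$ and $i \ne 2$.
Hence $\cV = \Psi(\Lambda)$ is a vector bundle.
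Since $X$ is affine and the fibers of $\tau$ have dimension at most one,
the complex
$\Phi_\theta \Psi(\Lambda) = \mathbf{R}\Gamma(\cR \otimes \cV)$
has cohomology only in degrees $0$ and $1$.
The long exact sequence of \eqref{eq:triangle} now gives
\[
 H^i(B) = 0 \quad (i \ne -1, 0),
 \qquad
 H^{-1}(B) \subset H^0(\cM_\theta, \cR \otimes \cV).
\]
A section of $\cR \otimes \cV$ killed by a power of $\mathfrak{m}$
has value zero at every $w \notin \tau^{-1}(0)$,
because $\cU_w$ is then supported away from the origin.
Such points are dense, so the section is zero.
Thus $H^{-1}(B) = 0$.
\end{proof}

\section{Direct summands of least dimension} \label{sc:induction}

Step \ref{it:induction} is the following statement,
in which the resolution plays no role:

\begin{proposition} \label{pr:induction}
Let $\cC \subset \cD$ be a full triangulated subcategory
closed under direct summands.
Suppose that there are a finite-dimensional module $B \in \cC$
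and a homomorphism $u \colon \Lambda \to B$ such that
\begin{equation} \label{eq:universal}
 u^* \colon \Hom(B, C) \to \Hom(\Lambda, C) = H^0(C)
 \quad \text{is bijective for all $C \in \cC$.}
\end{equation}
Then $\cC$ has a full exceptional collection of finite-dimensional modules.
\end{proposition}

We keep these hypotheses throughout the section.
Let $\add B \subset \cC$ consist of the direct summands
of finite direct sums of copies of $B$.
Applying \eqref{eq:universal} to the shifts of a module, we get
\begin{equation} \label{eq:projective}
 \Ext^i(P, M) = 0
 \quad \text{for $P \in \add B$, a module $M \in \cC$, and $i \ne 0$.}
\end{equation}

\begin{lemma} \label{lm:kernel}
The kernel of a homomorphism $f \colon P_1 \to P_0$
between objects of $\add B$ belongs to $\add B$.
\end{lemma}

\begin{proof}
Choose a homomorphism $\Lambda^{\oplus s} \to P_1$ with image $\ker f$.
By \eqref{eq:universal}, it factors through
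a map $g \colon P_2 := B^{\oplus s} \to P_1$,
and $fg = 0$ since $f g u^{\oplus s} = 0$.
So the image of $g$ is $\ker f$.
Put $N = \ker g$. The complex
\[
 C = [P_2 \xrightarrow{\ g\ } P_1 \xrightarrow{\ f\ } P_0] \in \cC,
\]
placed in degrees $-2, -1, 0$, is exact in the middle,
and hence fits into a triangle
\[
 N[2] \to C \to \coker f \to N[3].
\]
The last arrow is zero by \eqref{eq:gldim}.
Therefore $N[2] \to C$ has a retraction $r \colon C \to N[2]$,
and in particular $N \in \cC$.

Now \eqref{eq:projective} gives $\Ext^1(P_1, N) = \Ext^2(P_0, N) = 0$,
so that $\Hom([P_1 \to P_0], N[2]) = 0$.
The triangle $[P_1 \to P_0] \to C \to P_2[2]$ then shows that
$r$ factors through a morphism $P_2[2] \to N[2]$.
This gives a retraction of the inclusion $N \subset P_2$,
so $\ker f \cong P_2/N$ is a direct summand of $P_2$.
\end{proof}

\begin{lemma} \label{lm:minimal}
Let $E$ be a non-zero object of $\add B$ of least dimension.
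Then $E$ is exceptional,
and the evaluation map $\Hom(E, B) \otimes E \to B$ is injective.
\end{lemma}

\begin{proof}
The kernel of a non-zero endomorphism of $E$ has smaller dimension than $E$
and lies in $\add B$ by Lemma \ref{lm:kernel}, so it is zero.
Thus $\End E$ is a finite-dimensional division algebra over $\bC$,
that is, $\End E = \bC$.
By \eqref{eq:projective}, $E$ is exceptional.

Take a basis $f_1, \dots, f_m$ of $\Hom(E, B)$.
Suppose that the evaluation map is not injective,
and let $j$ be the least index for which
$(f_1, \dots, f_j) \colon E^{\oplus j} \to B$ has a non-zero kernel $K$.
By the choice of $j$, the last projection $K \to E$ is injective.
As $K \in \add B$ by Lemma \ref{lm:kernel},
this projection is an isomorphism by the choice of $E$.
Since $\End E = \bC$, its inverse $E \to K \subset E^{\oplus j}$
is given by scalars $(c_1, \dots, c_{j-1}, 1)$.
Then $c_1 f_1 + \dots + c_{j-1} f_{j-1} + f_j = 0$, a contradiction.
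\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:induction}]
We use induction on $\dim B$.
If $B = 0$, then $\cC = 0$ by \eqref{eq:universal}.
Otherwise take $E$ as in Lemma \ref{lm:minimal}
and put $\cC' = \cC \cap E^\perp$.
For every $C \in \cC$, the cone of the evaluation morphism
$\bigoplus_i \Hom^i(E, C) \otimes E[-i] \to C$ lies in $\cC'$,
because $E$ is exceptional.
Hence $\cC = \langle \cC', E \rangle$.
For $C = B$, by \eqref{eq:projective} and Lemma \ref{lm:minimal},
this cone is the module $B'$ in the exact sequence
\[
 0 \to \Hom(E, B) \otimes E \to B \to B' \to 0.
\]
We have $\dim B' < \dim B$ since $\Hom(E, B) \ne 0$.
The same sequence shows that $\Hom(B', C) \to \Hom(B, C)$ is bijective
for all $C \in \cC'$.
Thus $\cC'$ and the composite $\Lambda \to B \to B'$
satisfy the hypotheses of the proposition.
By induction $\cC'$ has a full exceptional collection
of finite-dimensional modules, and we append $E$ to it.
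\end{proof}

\begin{remark}
The objects just constructed are built from $B$ by summands and cones,
so $B$ is a tilting object of $\cC$.
Lemma \ref{lm:kernel} shows that $\End B$ has global dimension at most two.
This is the link with \cite{DR}.
\end{remark}

\section{Proofs of Theorems \ref{th:main} and \ref{th:theta}} \label{sc:proof}

The length of the collection comes from a standard computation:

\begin{lemma} \label{lm:rank}
The ranks of $K_0(\cD)$ and $K_0(Y)$ are $|\Irr(G)|$ and $|\Irr(G)| - n$.
\end{lemma}

\begin{proof}
By homotopy invariance of equivariant $K$-theory \cite[Theorem 5.4.17]{CG},
$K_0(\cD)$ is the representation ring of $G$.
By Riemann--Roch \cite[Corollary 18.3.2]{Fulton},
$K_0(Y)$ has the same rank as the Chow group
$A_2(Y) \oplus A_1(Y) \oplus A_0(Y)$, where $A_2(Y) = \bZ$.

The exceptional set is a connected union of smooth rational curves,
say $k$ of them, with negative definite intersection matrix.
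So there is an exact sequence $0 \to \bZ^k \to A_1(Y) \to \Cl(X) \to 0$.
As $\Cl(X)$ is killed by $|G|$, the group $A_1(Y)$ has rank $k$.
Each line through the origin of $\bA^2$ gives a finite morphism $\bA^1 \to X$,
which lifts to a proper morphism $\bA^1 \to Y$.
The images of these lifts meet the exceptional set and cover its complement.
Since $A_0(\bA^1) = 0$ and all points of the exceptional set
are rationally equivalent, we get $A_0(Y) = 0$.
Hence $K_0(Y)$ has rank $k + 1$,
which equals $|\Irr(G)| - n$ by Theorem \ref{th:wunram}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\theta$ be generic.
Applying $\Hom(-, C)$ with $C \in \cC_\theta$ to \eqref{eq:triangle}
shows that $u$ satisfies \eqref{eq:universal}.
By Propositions \ref{pr:projection} and \ref{pr:induction},
the decomposition \eqref{eq:sod} takes the form
\begin{equation} \label{eq:final}
 \cD = \langle E_1, \dots, E_l, \Phi_\theta(D^b \coh \cM_\theta) \rangle
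\end{equation}
with an exceptional collection of sheaves supported at the origin.
Now choose $\theta$ so that $\cM_\theta = Y$ and $\Phi_\theta = \Phi$.
Then $K_0(\cD) \cong \bZ^l \oplus K_0(Y)$,
and $l = n$ by Lemma \ref{lm:rank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:theta}]
The morphism $\varphi$ is a composite of blow-ups of points on smooth surfaces.
For such a blow-up $\sigma \colon S' \to S$ with exceptional curve $L$,
Orlov's formula \cite[Theorem 4.3]{Orlov} says that
$\sigma^*$ is fully faithful, $\cO_L(-1)$ is exceptional, and
$D^b \coh S' = \langle \cO_L(-1), \sigma^* D^b \coh S \rangle$.
Substituting this into \eqref{eq:final} for each blow-up
gives the required decomposition,
and the collection has length $n$ by Lemma \ref{lm:rank}.
\end{proof}

\begin{example}
We illustrate the construction for $G = \langle \frac{1}{8}(1,3) \rangle$.
Label the characters $\rho_a$ by $a \in \bZ/8\bZ$,
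so that the coordinates $x$ and $y$ have weights $1$ and $3$.
By \cite[Proposition 1.1 and Section 2]{IU},
the complement of the image of $\Phi$ is generated by the modules
$S_a = \cO_0 \otimes \rho_a$ for $a = 2, 4, 5, 6, 7$,
and these cannot be ordered into an exceptional collection.
By \eqref{eq:universal}, $B$ is the largest quotient of $\Lambda$
involving only these five characters.
Thus $B = \bigoplus_a (R/I_a) \otimes \rho_a$ with
\begin{gather*}
 I_2 = (x, y^2), \qquad I_4 = (x^4, xy, y^4), \qquad I_5 = (x^3, y), \\
 I_6 = (x^2, y), \qquad I_7 = (x, y^3).
\end{gather*}
If we begin with the summand for $a = 2$,
the dimensions of the five summands change as
\[
 (2,7,3,2,3) \to (0,5,3,2,1) \to (0,3,2,1,0) \to (0,2,1,0,0) \to (0,1,0,0,0),
\]
and the resulting collection is
$(S_4, S_5, S_6, S_7, (R/I_2) \otimes \rho_2)$.
\end{example}

\begin{thebibliography}{BKR01}

\bibitem[AKL12]{AKL}
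L.~Angeleri H\"ugel, S.~Koenig and Q.~Liu,
\emph{Jordan H\"older theorems for derived module categories
of piecewise hereditary algebras},
J. Algebra \textbf{352} (2012), 361--381; arXiv:1104.3418.

\bibitem[BB26]{BB}
A.~Bodzenta and A.~Bondal,
\emph{Highest weight categories via pairs of dual exceptional sequences},
arXiv:2601.22004.

\bibitem[BKR01]{BKR}
T.~Bridgeland, A.~King and M.~Reid,
\emph{The McKay correspondence as an equivalence of derived categories},
J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

\bibitem[CG97]{CG}
N.~Chriss and V.~Ginzburg,
\emph{Representation theory and complex geometry},
Birkh\"auser, 1997.

\bibitem[DR89]{DR}
V.~Dlab and C.~M.~Ringel,
\emph{Quasi-hereditary algebras},
Illinois J. Math. \textbf{33} (1989), 280--291.

\bibitem[Ful98]{Fulton}
W.~Fulton,
\emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GL91]{GL}
W.~Geigle and H.~Lenzing,
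\emph{Perpendicular categories with applications
to representations and sheaves},
J. Algebra \textbf{144} (1991), 273--343.

\bibitem[Ish02]{Ishii1}
A.~Ishii,
\emph{On the McKay correspondence for a finite small subgroup of $\GL(2,\bC)$},
J. Reine Angew. Math. \textbf{549} (2002), 221--233.

\bibitem[Ish20]{Ishii2}
A.~Ishii,
\emph{$G$-constellations and the maximal resolution
of a quotient surface singularity},
Hiroshima Math. J. \textbf{50} (2020), 375--398; arXiv:1710.03911.

\bibitem[IU15]{IU}
A.~Ishii and K.~Ueda,
\emph{The special McKay correspondence and exceptional collections},
Tohoku Math. J. (2) \textbf{67} (2015), 585--609; arXiv:1104.2381.

\bibitem[KV00]{KV}
M.~Kapranov and E.~Vasserot,
\emph{Kleinian singularities, derived categories and Hall algebras},
Math. Ann. \textbf{316} (2000), 565--576.

\bibitem[Kaw16]{Kawamata1}
Y.~Kawamata,
\emph{Derived categories of toric varieties III},
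Eur. J. Math. \textbf{2} (2016), 196--207.

\bibitem[Kaw18]{Kawamata2}
Y.~Kawamata,
\emph{Derived McKay correspondence for $\GL(3,\bC)$},
Adv. Math. \textbf{328} (2018), 1199--1216; arXiv:1609.09540.

\bibitem[Orl92]{Orlov}
D.~Orlov,
\emph{Projective bundles, monoidal transformations,
and derived categories of coherent sheaves},
Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 852--862.

\bibitem[Wun88]{Wunram}
J.~Wunram,
\emph{Reflexive modules on quotient surface singularities},
Math. Ann. \textbf{279} (1988), 583--598.

\end{thebibliography}

\end{document}
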